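\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\sHom}{\mathcal H\!om}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Kos}{\mathrm{Kos}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
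\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tp}{top}
\newcommand{\step}[1]{\begin{center}\fbox{\bf #1}\end{center}}

\title[Closed strings determine the derived category]{Categorical mirror symmetry from closed strings for varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homological mirror symmetry for a variety of general type predicts that its derived category is the Fukaya-Seidel category of a Landau-Ginzburg model. Existing results begin by finding Lagrangians and computing their Floer theory. We show that the whole category is determined by its closed strings, meaning its Hochschild cochains with coefficients in the powers of the Serre functor. Let $X$ be any smooth projective variety in characteristic zero with ample or anti-ample canonical bundle. We prove that a smooth and proper $A_\infty$-category with the same closed-string algebra as $X$ is equivalent to $D^bCoh(X,\alpha)$ for a Brauer class $\alpha$. It suffices to know the degree zero ring, a vanishing range, and the absence of base points. For curves no twist occurs. This characterizes the twisted derived categories of these varieties among all smooth and proper categories, whereas the Bondal-Orlov theorem assumes from the start that the category comes from a variety. We also prove a polarized version for every smooth projective variety and a birational version for singular canonical models.
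\end{abstract}

\maketitle

\noindent Highlights:
\begin{itemize}
\item Up to a Brauer class, homological mirror symmetry for a smooth and proper category follows from a closed-string statement
\item Intrinsic characterization of twisted derived categories of canonically polarized and Fano varieties
\end{itemize}

\tableofcontents

\section{Context and main result}

\subsection{Context}
Homological mirror symmetry (HMS) \cite{Ko} is a statement about open strings. It is usually viewed as the stronger form of mirror symmetry, from which closed-string statements are extracted by taking Hochschild invariants \cite{GPS}. This paper goes in the opposite direction.

For a variety $X$ of general type the expected mirror is a Landau-Ginzburg model $(Y,v_0)$, and candidates for hypersurfaces are constructed in \cite{AAK}. Cannizzo \cite{Ca} treated the genus 2 curve. She matched the powers of the canonical bundle with U-shaped Lagrangians on the level of cohomology, and so recovered the canonical ring from Floer theory. Azam-Cannizzo-Lee-Liu \cite{ACLL} extend this to theta divisors in every dimension, again on cohomology. To reach an equivalence along these lines one has to find the Lagrangians, determine their higher products, and prove that they generate. All three steps depend on the geometry of the example.

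The canonical ring can also be seen without Lagrangians, as a ring of natural transformations from the identity to the shifted powers of the Serre functor. In a Fukaya-Seidel category the Serre functor is expected to be a shift of the total monodromy \cite{Se1}, and such transformations are produced by fixed point Floer cohomology \cite{Se2}, \cite{JYZ}. We ask whether a category with the correct closed strings has to be the correct category. A priori it need not contain any object resembling a point or a line bundle.

\subsection{Main result}
We work over an algebraically closed field $k$ of characteristic zero, such as $\mathbb C$ or the Novikov field over $\mathbb C$. A \emph{category} is a $\Z$-graded, pretriangulated, split-closed dg or $A_\infty$-category over $k$. Varieties are irreducible.

\begin{definition}\label{def:closed}
Let $\cC$ be a smooth and proper category with Serre functor $S$, and let $\Lambda$ be an autoequivalence. The \emph{closed-string algebra} is the dg algebra, graded by $m$,
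$$CH(\cC,\Lambda):=\bigoplus_{m\in\Z}\RHom_{\End(\cC)}(\id,\Lambda^m).$$
Its cohomology groups are written $HH^j(\cC,\Lambda^m)$, and we put $R(\cC,\Lambda):=\bigoplus_m HH^0(\cC,\Lambda^m)$. We call $\Lambda$ \emph{semiample} if zero is the only object on which every homogeneous element of $R(\cC,\Lambda)$ of positive degree acts nilpotently.
\end{definition}

Under hypotheses (a) and (b) below, semiampleness is itself a closed-string condition. It says that a Koszul complex of $CH(\cC,\Lambda)$ is acyclic, see Remark \ref{rem:koszul}.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n\geq1$, with an ample line bundle $L$ such that $K_X\cong L^q$ for some $q\in\Z$. Let $\cC$ be a smooth and proper category, with an autoequivalence $\Lambda$ such that $S\cong\Lambda^q[n]$. Consider the following statements.
\begin{enumerate}
\item $CH(\cC,\Lambda)$ and $CH(D^bCoh(X),L\otimes-)$ are quasi-isomorphic as graded dg algebras.
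\item \begin{enumerate}
\item $R(\cC,\Lambda)\cong\bigoplus_mH^0(X,L^m)$ as graded $k$-algebras,
\item $HH^j(\cC,\Lambda^m)=0$ if $j<0$, and also if $j>n$ and $m\gg0$, and
\item $\Lambda$ is semiample.
\end{enumerate}
\item There are a class $\alpha\in\Br(X)$ and an equivalence for which the following diagram commutes.
$$\begin{CD}
D^bCoh(X,\alpha) @>{\simeq}>> \cC\\
@V{L\otimes-}VV @VV{\Lambda}V\\
D^bCoh(X,\alpha) @>{\simeq}>> \cC
\end{CD}$$
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$. Moreover $\alpha=0$ if some object $E$ satisfies $\chi(E,\Lambda^mE)/h^0(X,L^m)\to1$ as $m\to\infty$. The main cases are
\begin{itemize}
\item general type, where $L=K_X$ and $\Lambda=S[-n]$,
\item Fano, where $L=K_X^{-1}$ and $\Lambda=S^{-1}[n]$, and
\item Calabi-Yau, where $q=0$ and $\Lambda$ is an additional choice.
\end{itemize}
In the first two cases the condition $S\cong\Lambda^q[n]$ holds by definition, so $(1)$ and $(2)$ refer to nothing but $\cC$.
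\end{theorem}

Theorem \ref{thm:general} removes the assumption $K_X\cong L^q$. For the curve of \cite{Ca} we obtain the following.

\begin{cor}\label{cor:genus2}
Let $\Sigma_2$ be the genus 2 curve $y^2=f(x_0,x_1)$, where $f$ is a sextic form with distinct roots. Let $\cC$ be smooth and proper, and put $\Lambda=S[-1]$. Then $\cC\simeq D^bCoh(\Sigma_2)$ if and only if
\begin{itemize}
\item $R(\cC,\Lambda)\cong k[x_0,x_1,y]/(y^2-f)$, with generators of degrees $1,1,3$,
\item $HH^j(\cC,\Lambda^m)=0$ if $j<0$, and also if $j>1$ and $m\gg0$, and
\item the functor $\Cone(x_0)\circ\Cone(x_1)$ is zero.
\end{itemize}
\end{cor}

The method also produces a mirror, up to birational equivalence, when no smooth candidate is given.

\begin{theorem}\label{thm:birational}
Let $\cC$ be smooth and proper, let $n\in\Z$, and put $\Lambda=S[-n]$. Suppose that $\Lambda$ is semiample, that $HH^j(\cC,\Lambda^m)=0$ for $j<0$ and all $m$, and that $R=R(\cC,\Lambda)$ is a finitely generated commutative domain of Krull dimension $\kappa+1\geq2$. Then $\cC$ is linear over $X=\Proj R$, and $\kappa\leq n$. If $\kappa=n$, the generic fiber of $\cC$ is $\Perf(D)$ for a central division algebra $D$ over $k(X)$.
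\end{theorem}

\begin{remark}[Relevance]
The conclusion of Theorem \ref{thm:main} is an equivalence of dg categories. It includes all higher products and the generation statement, for every canonically polarized variety, whether or not it is a hypersurface or a complete intersection. The Brauer class cannot be dropped, because every $D^bCoh(X,\alpha)$ satisfies (2). The ring in (a) is not sufficient on its own, because blowing up a point does not change the canonical ring.
\end{remark}

\begin{remark}[Previous related work]
Bondal-Orlov \cite{BO} recover a variety with $\pm K_X$ ample from its derived category. The cohomology of $CH(\cC,S)$ appears in \cite{Or}, is called Hochschild-Serre cohomology in \cite{BFK}, and is used for reconstruction in \cite{Li}. These results concern categories which already come from geometry. Polishchuk \cite{Pol} classifies the $A_\infty$-structures extending a homogeneous coordinate ring, and Perutz-Sheridan \cite{PS} and Ganatra \cite{Ga} prove automatic generation. There the input is a collection of objects with known morphisms.

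On the Calabi-Yau side, the closest precedent is the work of Pomerleano \cite{Pom}, who makes the wrapped Fukaya category linear over a closed-string ring and compares it with the spectrum of that ring using a Lagrangian section. Intrinsic mirrors of toric degenerations are studied by Bai-Haney \cite{BH}. The preprint \cite{CS} reconstructs SYZ mirrors from closed strings and states the open-string counterpart as a conjecture.

Our Lemma \ref{lem:generic} is a statement relative to a base variety. Over a point it belongs to questions raised by Elagin-Lunts \cite{EL}; for Calabi-Yau categories of non-positive dimension see \cite{CY}. We claim no novelty for that case. The idea of reducing modulo $p$ and using a noncommutative Frobenius is Kaledin's \cite{Ka}, and our use of $\THH(\Z)$ is modeled on Mathew \cite{Ma}. Nilpotent elements in the cohomology of a dg algebra were studied by Efimov \cite{Ef}.
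\end{remark}

\begin{remark}[Future directions]
Our theorems are about categories, and we make no Floer-theoretic computation. To apply them to a given Landau-Ginzburg model one must know that its Fukaya-Seidel category is smooth and proper, as it is for exact Lefschetz fibrations. One must then check (2), for instance through twisted closed-open maps. We do not carry this out for the model of \cite{Ca}. We also do not know whether (1) can be weakened to an isomorphism of cohomology algebras.
\end{remark}

\subsection{Structure of the paper}
In {\bf Section \ref{sec:action}} we turn the closed-string ring into an action of $\Perf(X)$ on $\cC$. This makes $\cC$ a family of categories over $X$. Each fiber is proper and has trivial Serre functor, but we do not yet know that any fiber is smooth.

In {\bf Section \ref{sec:trace}} we prove that twisted endomorphisms of square zero have zero trace in Hochschild homology. This uses only the smoothness of $\cC$ over $k$. In {\bf Section \ref{sec:generic}} we deduce that the generic fiber is semisimple.

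In {\bf Section \ref{sec:azumaya}} we pass to all fibers. The non-smooth fibers lie in the zero set of a regular function, which is constant because $X$ is projective.

In {\bf Section \ref{sec:proof}} we prove the results stated above.

\section{Construction of the action of $\Perf(X)$ on $\cC$}\label{sec:action}

\subsection{Setting up notation}
We regard categories as $k$-linear stable $\infty$-categories, and tensor products are derived. Write $\cC=\Perf(A)$, where $A=\RHom(G,G)$ for a split-generator $G$. Since $A$ is smooth and proper, $\End(\cC)$ is the category of perfect modules over $A^e=A\otimes A^\op$. A functor $F$ corresponds to the bimodule $\RHom(G,FG)$. The functors $S$ and $S^{-1}$ correspond to $A^*=\RHom_k(A,k)$ and $\RHom_{A^e}(A,A^e)$, see \cite{Sh}. Hence for any bimodule $F$, perfect or not,
\begin{equation}\label{eq:duality}
HH_i(\cC,F):=H_i(A\otimes_{A^e}F)\cong HH^{-i}(\cC,S\circ F).
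\end{equation}

An \emph{$X$-linear structure} on $\cC$ is a $k$-linear exact monoidal functor $\Perf(X)\to\End(\cC)$, written $V\mapsto V\otimes-$. We use the standard formalism of \cite{Pe}. There are complexes $\sHom(E,E')$ on $X$ characterized by
$$\RHom_X(V,\sHom(E,E'))=\RHom_\cC(V\otimes E,E'),$$
and $\cC$ is the category of perfect modules over $\cA:=\sHom(G,G)$. If $X$ is smooth and projective then $\sHom(E,E')$ is perfect, because the right-hand side has finite-dimensional cohomology for all $V$ and $\Perf(X)$ is smooth.

Let $j:U\to X$ be an affine open set, or the generic point $\eta$. Put $\cC_U=\Perf(\cA(U))$. Restriction $j^*:\Ind\cC\to\Ind\cC_U$ is a localization, and $j_*j^*=j_*\cO_U\otimes-$. Adjunction and cyclic invariance of Hochschild homology give
\begin{equation}\label{eq:local}
HH^*(\cC_U)=HH^*(\cC,j_*\cO_U\otimes-),\qquad HH_*(\cC_U)=HH_*(\cC,j_*\cO_U\otimes-).
\end{equation}
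Hochschild invariants are taken over $k$ unless another base is indicated.

\subsection{The action}

\begin{lemma}\label{lem:action}
Let $X$ be a projective variety of positive dimension, possibly singular, and let $L$ be ample. Suppose that $R(\cC,\Lambda)\cong R:=\bigoplus_mH^0(X,L^m)$, and that $HH^j(\cC,\Lambda^m)=0$ for $j<0$ and all $m$.
\begin{enumerate}
\item[(i)] There is a continuous $k$-linear monoidal functor $\Phi$, from the derived category of graded $R$-modules to $\Ind\End(\cC)$, with $\Phi(R(m))=\Lambda^m$.
\item[(ii)] Let $\Kos$ be the Koszul complex on homogeneous elements $s_1,\dots,s_r\in R_{>0}$ with no common zero on $X$. Then $\Lambda$ is semiample if and only if $\Phi(\Kos)=0$.
\item[(iii)] In that case $\Phi$ induces an $X$-linear structure with $L\otimes-\cong\Lambda$. For $0\neq s\in R_d$ with $d>0$, and $U=\{s\neq0\}$,
\begin{equation}\label{eq:colim}
HH^j(\cC_U)=\varinjlim_mHH^j(\cC,\Lambda^{dm}).
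\end{equation}
In particular $\cO(U)\to HH^0(\cC_U)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
\step{The monoidal functor}

Let $\cN\subset\End(\cC)$ be the full subcategory of finite direct sums of the $\Lambda^m$. It is closed under composition of functors. The $i$th homotopy group of the space of maps $\Lambda^a\to\Lambda^b$ is $HH^{-i}(\cC,\Lambda^{b-a})$, which vanishes for $i>0$. So $\cN$ is an ordinary $k$-linear additive monoidal category, and there are no higher coherences to check.

We identify $\cN$. The assignment $m\mapsto\Lambda^m$ is monoidal because $\Z$ is a free group. Write $*$ for the monoidal product of morphisms and $1_a$ for the identity of $\Lambda^a$. Then $g\mapsto g*1_a$ identifies $R_{b-a}$ with $\Hom(\Lambda^a,\Lambda^b)$. Define a graded automorphism $\theta$ of $R$ by $1_1*g=\theta(g)*1_1$. For $f\in R_i$, the interchange law gives
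$$fg=f*g=(1_i*g)\circ f=(\theta^i(g)*1_i)\circ f=\theta^i(g)f.$$
The ring $R$ is a commutative domain and $R_i\neq0$ for all large $i$. Hence $\theta^i=\id$ for all large $i$, so $\theta=\id$. Therefore $\cN$ is the category of finitely generated graded free $R$-modules with its usual tensor product.

The derived category of graded $R$-modules is the category of additive presheaves of spectra on $\cN$. It is therefore the free presentable stable monoidal category on the additive monoidal category $\cN$, see \cite[\S4.8.1]{Lu}. So the inclusion of $\cN$ extends uniquely to $\Phi$. This proves (i).

\step{Descent to $X$}

Suppose that $\Lambda$ is semiample. Every homogeneous $f\in R_{>0}$ has a power in the ideal $(s_1,\dots,s_r)$, and this power is null-homotopic on $\Kos$. Since $\Phi$ is monoidal, $f$ acts nilpotently on the object $\Phi(\Kos)(G)$. That object is therefore zero, and so $\Phi(\Kos)=0$.

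Now suppose that $\Phi(\Kos)=0$. The group $\mathbb G_m$ acts freely on the complement of the vertex in $\Spec R$, with quotient $X$. Thus $\QCoh(X)$ is the quotient of the derived category of graded modules by the tensor ideal of complexes supported at the vertex. This ideal is generated by $\Kos$. So $\Phi$ factors through a monoidal functor on $\QCoh(X)$. It sends $\Perf(X)$, which is split-generated by the $L^m$, into $\End(\cC)$. This is the $X$-linear structure.

If $f$ acts nilpotently on $E$, then the algebra $\sHom(E,E)$ vanishes where $f\neq0$. If this holds for all $f$ then $E=0$. This finishes (ii).

Finally, $j_*\cO_U$ is the colimit of the $L^{dm}$ along $s$, and $\id$ is a compact bimodule. So (\ref{eq:colim}) follows from (\ref{eq:local}).
\end{proof}

\begin{remark}\label{rem:koszul}
The functor $\Phi(\Kos)$ is a finite extension of shifts of the $\Lambda^m$. It therefore vanishes if and only if $\bigoplus_m\RHom(\Lambda^m,\Phi(\Kos))$ is acyclic. This is the Koszul complex of $CH(\cC,\Lambda)$ on $s_1,\dots,s_r$.
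\end{remark}

\section{Computing the trace of a morphism of square zero}\label{sec:trace}

In this section gradings are homological. For a complex $V$ and an $A$-bimodule $M$, put
$$\tp V=\sup\{j\mid H_j(V)\neq0\},\qquad \mu(M)=\limsup_{r\to\infty}\frac{\tp(M^{\otimes_Ar})}{r}.$$
The number $\mu(M)$ depends only on the functor defined by $M$, and not on the generator $G$. For the Serre functor it is the upper Serre dimension of \cite{EL}.

\begin{lemma}\label{lem:trace}
Let $A$ be a smooth and proper dg algebra over a field of characteristic zero, and let $M$ be a perfect bimodule with $\mu(M)<1/3$. Suppose that $a\in H_0(M)$ satisfies $a\otimes a=0$ in $H_0(M\otimes_AM)$. Then its class $[a]\in HH_0(A,M)$ is zero.
\end{lemma}

Assume that $[a]\neq0$. For a large prime $p$ we will compute the class of $a^{\otimes p}$ in the Tate cohomology of the cyclic group $C_p$ in two ways, and obtain a contradiction.

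\subsection{Passing to the integers}

\begin{claim}\label{claim:spread}
We may assume that $A$, $M$, $a$ and the relation $a\otimes a=0$ are defined over $B=\Z[1/e]$ for some $e$, with $A$ smooth and proper and $M$ perfect, and that the following hold.
\begin{itemize}
\item $H_*(A)$ is free over $B$.
\item $[a]$ is nonzero modulo every prime $p\nmid e$.
\item For all large $p$, the complex $HH(A/B,M^{\otimes_Ap})\otimes\Z_{(p)}$ has $\tp<\lfloor p/3\rfloor$.
\end{itemize}
\end{claim}

\begin{proof}
By \cite{To1}, $A$ comes from a smooth and proper dg algebra over a finitely generated subring $B$ of the ground field. Perfect modules and their morphisms are compatible with filtered colimits of rings. After enlarging $B$, we may therefore assume that $M$, $a$ and the relation are defined over $B$.

The diagonal bimodule is a retract of a finite extension of bimodules $A^e[i]$ with $i\leq g$, for some $g\geq0$. Over every residue field of $B$, it follows that
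\begin{equation}\label{eq:subadd}
\tp(N\otimes_AN')\leq\tp N+\tp N'+g,\qquad \tp HH(A,N)\leq\tp N+g
\end{equation}
for all bimodules $N,N'$. Choose $\nu$ with $\mu(M)<\nu<1/3$, and then $r_0$ such that
\begin{equation}\label{eq:r0}
\tp(M^{\otimes_Ar_0})+g\leq\nu r_0
\end{equation}
over the ground field. Invert an element of $B$ so that $A$, $M$, $M^{\otimes_Ar_0}$ and $HH(A/B,M)$ have free homology and $[a]$ is a member of a basis. Then (\ref{eq:r0}) and $[a]\neq0$ hold over every residue field of $B$. By (\ref{eq:subadd}), the function $r\mapsto\tp(M^{\otimes_Ar})+g$ is subadditive. Dividing $r$ by $r_0$ with remainder, we get
\begin{equation}\label{eq:linear}
\tp HH(A,M^{\otimes_Ar})\leq\tp(M^{\otimes_Ar})+g\leq\nu r+c
\end{equation}
for all $r\geq1$ and over every residue field, with one constant $c$.

Specialize to a closed point of $B\otimes\Q$, whose residue field is a number field, and regard the result as an algebra over $\Q$. A number field is separable over $\Q$, so this preserves smoothness, perfectness and Hochschild homology. We obtain a counterexample to Lemma \ref{lem:trace} over $\Q$. Repeat the argument for it, now with $B=\Z[1/e]$. The last assertion follows from (\ref{eq:linear}) over $\F_p$, because a perfect complex $V$ over $\Z_{(p)}$ satisfies $\tp V\leq\tp(V\otimes\F_p)$.
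\end{proof}

Fix $b$ such that $H_*(A)$ lies in degrees $[-b,b]$. Fix $\ell$ such that $M$ is a retract of a finite extension of bimodules $A^e[i]$ with $|i|\leq\ell$. Both are independent of $p$. Now take a large prime $p$ and extend scalars to $\Z_{(p)}$. Choose a model of $A$ which is cofibrant as a complex. For a cofibrant bimodule $N$ let
$$W(N):=N^{\otimes_Ap}/[A,N^{\otimes_Ap}]$$
be the cyclic tensor power. It computes $HH(A/\Z_{(p)},N^{\otimes_Ap})$, and $C_p$ acts on it by rotation with Koszul signs. Let $T(N):=W(N)^{tC_p}$ be the Tate construction.

Take $M$ cofibrant and represent $a$ by a cycle. The invariant cycle $a^{\otimes p}$ defines a class in $\pi_0T(M)$.

\subsection{The $p$th power vanishes}

\begin{claim}\label{claim:zero}
For large $p$, the class of $a^{\otimes p}$ in $\pi_0T(M)$ is zero.
\end{claim}

\begin{proof}
Choose $y\in M\otimes_AM$ of degree one with $dy=a\otimes a$. Consider the exterior algebra over $\Z$ on generators $e_i$ of degree one, for $i\in\Z/p$, with $de_i=1$. Let $P$ be the subcomplex spanned by the monomials with no two cyclically adjacent indices. Such a monomial is a tiling of a circle of length $p$ by squares and dominoes, where $e_i$ is the domino covering the positions $i$ and $i+1$.

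Put $a$ on each square and $y$ on each domino. Cutting the circle between two tiles and rotating into position gives an element of $W(M)$. Two cuts give the same element, up to the Koszul sign for reordering the copies of $y$. We obtain a $C_p$-equivariant chain map
$$\psi:P\to W(M),\qquad\psi(1)=a^{\otimes p}.$$

The homology of $P$ is known \cite{Koz}; here is the computation. Let $P_r$ be the corresponding complex for a segment of length $r$. Then $P_0=P_1=\Z$, and $P_2$ is acyclic. For $r\geq3$, the tilings which begin with two squares or with a domino span the acyclic subcomplex $P_2\otimes P_{r-2}$. The quotient is spanned by the tilings which begin with a square followed by a domino, and is $P_{r-3}[1]$. So $P_r$ has homology at most in degree $\lfloor r/3\rfloor$. In $P$, the monomials not containing $e_0$ span a copy of $P_p$, and the quotient is $P_{p-2}[1]$. Hence $H_j(P)=0$ for $j<\lfloor p/3\rfloor$.

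By Claim \ref{claim:spread}, $H_j(W(M))=0$ for $j\geq\lfloor p/3\rfloor$. The standard $t$-structure now shows that $\psi$ is zero in the derived category of $\Z[C_p]$-modules. So is its composition with $\Z\to P$. Thus $a^{\otimes p}$ vanishes in the group hypercohomology $H^0(C_p,W(M))$, and therefore in Tate cohomology.
\end{proof}

\subsection{The $p$th power does not vanish}
We use the following known results, in which $\mathbb S$ is the sphere spectrum.
\begin{itemize}
\item For a spectrum $V$ there is a natural map $V\to(V^{\otimes_{\mathbb S}p})^{tC_p}$, the Tate diagonal. For $V=\mathbb S$ it is the canonical map $\mathbb S\to\mathbb S^{hC_p}\to\mathbb S^{tC_p}$, see \cite[\S III.1]{NS}.
\item For a ring spectrum $A$ and a bimodule $N$, applying the Tate diagonal to the terms of the cyclic bar construction gives a natural map $\THH(A,N)\to\THH(A,N^{\otimes_Ap})^{tC_p}$, see \cite[Theorem D]{KMN} and its proof.
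\item $\pi_j\THH(\Z)_{(p)}=0$ for $0<j<2p-1$. This is due to B\"okstedt, see \cite{LM}.
\end{itemize}
Passing from tensor products over $\mathbb S$ to tensor products over $\Z$, we get a natural map
$$\varphi:\THH(A,N)\to T(N).$$
Its restriction to $N$ is induced by the Tate diagonal of $N$. By naturality with respect to $a:\mathbb S\to M$, it sends $a$ to the class of $a^{\otimes p}$.

\begin{claim}\label{claim:nonzero}
For large $p$, the class $\varphi(a)\in\pi_0T(M)$ is nonzero.
\end{claim}

\begin{proof}\mbox{}
\step{A map of exact functors}

The functor $T$ takes values in modules over $\Z^{tC_p}$, whose homotopy ring is $\F_p[u^{\pm1}]$ with $u$ of degree $2$. It is exact, by the argument of \cite[\S III.1]{NS}. Namely, a cofibration $N'\to N$ with quotient $N''$ induces a finite equivariant filtration of $W(N)$. The extreme graded pieces are $W(N')$ and $W(N'')$. The others are induced from the trivial group, since $C_p$ acts freely on the nonempty proper subsets of $\Z/p$, so their Tate constructions vanish.

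Choose $I$ with $2I\geq\ell+2+b$, and assume that $2p-1-b>\ell+2+2I$. Since $pu^i=0$, each $u^i$ extends to a map $\Sigma^{2i}\mathbb S/p\to\Z^{tC_p}$. Multiplying $\varphi$ by these maps gives a natural transformation of exact functors
$$\Psi_N:\bigoplus_{|i|\leq I}\Sigma^{2i}\THH(A,N)/p\longrightarrow T(N).$$

\step{The free bimodule}

Let $N_0=A\otimes_\Z A$, and consider the map of complexes $A\to N_0$, $x\mapsto x\otimes1$. Cyclic invariance gives
$$\THH(A,N_0)\simeq\THH(\Z,A)\simeq\THH(\Z)\otimes_\Z A.$$
So the projection to $HH(A/\Z_{(p)},N_0)=A$ is an isomorphism on $\pi_j$ for $j<2p-1-b$. The map $A\to N_0\to\THH(A,N_0)$ is a section of this projection. In this range it therefore identifies $H_j(A)/p$ with $\pi_j(\THH(A,N_0)/p)$.

The same map $A\to N_0$ induces an equivariant isomorphism $A^{\otimes_\Z p}\cong W(N_0)$. As a complex, $A$ is equivalent to a finite sum of shifts of $\Z_{(p)}$. The functor $V\mapsto(V^{\otimes_\Z p})^{tC_p}$ is exact, and for $V=\Z_{(p)}$ the Tate diagonal sends $1$ to $1$. Hence $\varphi$ carries a basis of $H_*(A)$ to a basis of $\pi_*T(N_0)$ over $\F_p[u^{\pm1}]$.

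For $|j|\leq\ell+2$, the map $\pi_j\Psi_{N_0}$ is thus the inclusion
$$\bigoplus_{|i|\leq I}H_{j-2i}(A)/p\longrightarrow\bigoplus_{i\in\Z}H_{j-2i}(A)/p.$$
It is an isomorphism by the choice of $I$.

\step{The bimodule $M$}

The cofiber of $\Psi_{N_0}$ has no homotopy in degrees $|j|\leq\ell+1$. By exactness and the choice of $\ell$, the cofiber of $\Psi_M$ has $\pi_1=0$. So $\pi_0\Psi_M$ is injective. The class of $a$ in the summand $\pi_0(\THH(A,M)/p)$ is nonzero, because it maps to $[a]$ modulo $p$. Its image under $\Psi_M$ is $\varphi(a)$.
\end{proof}

Claims \ref{claim:zero} and \ref{claim:nonzero} contradict each other. This proves Lemma \ref{lem:trace}.

\section{The generic fiber is semisimple}\label{sec:generic}

Let $X$ be a smooth projective variety of dimension $n\geq0$. Let $\cC$ be an $X$-linear category which is smooth and proper over $k$.

\subsection{The relative Serre functor}
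Write $(-)^\vee$ for the dual over $\cO_X$. The bimodule $\cA^\vee$ defines an $X$-linear functor $S_X:\cC\to\Ind\cC$, with
$$\sHom(E',S_XE)\cong\sHom(E,E')^\vee.$$
Evaluation at the identity gives a trace $\tr:\sHom(E,S_XE)\to\cO_X$. Serre duality on $X$ shows that
\begin{equation}\label{eq:serre}
S\cong K_X\otimes S_X[n],
\end{equation}
and that the Serre trace of $\cC$ is $\tr$ followed by $\int:H^n(X,K_X)\to k$. In particular $S_X$ is an autoequivalence of $\cC$. It induces a Serre functor $S_\eta$ on $\cC_\eta$, which is proper over $k(X)$.

\begin{claim}\label{claim:twist}
There is a constant $c$ such that $\tp\RHom(G,V\otimes E)\leq\tp\RHom(G,E)+c$ for every $E\in\cC$ and every line bundle $V$ on $X$.
\end{claim}

\begin{proof}
Let $\cG$ be a vector bundle which split-generates $\Perf(X)$. The diagonal of $X$ is split-generated by $\cG^\vee\boxtimes\cG$. So $V$ is a retract of a finite extension of complexes $\RHom(\cG,V)\otimes\cG[i]$, where the shifts $i$ do not depend on $V$. Also $\tp\RHom(\cG,V)\leq0$. It remains to bound $\RHom(G,\cG\otimes E)=\RHom(\cG^\vee\otimes G,E)$. This follows because the fixed object $\cG^\vee\otimes G$ is split-generated by $G$.
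\end{proof}

\subsection{Semisimplicity}

\begin{lemma}\label{lem:generic}
If $\mu(S)\leq n$, then $\cC_\eta$ is a finite product of categories $\Perf(D_i)$, where the $D_i$ are finite-dimensional division algebras over $k(X)$. Moreover $S_\eta E\cong E$ for all $E\in\cC_\eta$.
\end{lemma}

\begin{proof}\mbox{}
\step{A morphism of square zero and trace one}

The homotopy category of $\cC_\eta$ is Krull-Schmidt. Let $E$ be indecomposable, and let $J$ be the maximal ideal of its endomorphism ring. By Serre duality there is $\sigma:E\to S_\eta E$ with $\tr(\sigma)=1$ and $\tr(\sigma J)=0$. This is the Auslander-Reiten morphism of \cite{RV}.

Let $g:S_\eta E\to E'$ be a morphism which is not a split monomorphism. For any $f:E'\to S_\eta E$, the composition $fg$ is not invertible, so $fg=S_\eta(t)$ with $t\in J$. Then
$$\tr(fg\sigma)=\tr(S_\eta(t)\sigma)=\tr(\sigma t)=0.$$
Since $f$ is arbitrary, we have shown that
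\begin{equation}\label{eq:AR}
g\sigma=0\quad\text{whenever $g$ is not a split monomorphism.}
\end{equation}

Suppose that $\sigma$ is not an isomorphism. Then $S_\eta(\sigma)$ is a non-invertible morphism between indecomposable objects, so (\ref{eq:AR}) gives $S_\eta(\sigma)\sigma=0$.

\step{Clearing denominators}

After enlarging the generator $G$, we may assume that $E$ is a summand of $G_\eta$. Extend $\sigma$ by zero to an element of
$$\Hom_{\cC_\eta}(G,S_\eta G)=\varinjlim_Z\Hom_\cC(G,\cO(Z)\otimes S_XG),$$
where $Z$ runs over the effective divisors on $X$. Lift it to $a:G\to MG$, with $M=\cO(Z)\otimes S_X$. The composition $M(a)a$ vanishes at $\eta$. Since $S_X$ is $X$-linear, it vanishes in $\cC$ once $Z$ is large enough. In terms of bimodules this says that $a\otimes a=0$.

By (\ref{eq:serre}), the functor $M^r$ is $S^r[-nr]$ twisted by a line bundle. Claim \ref{claim:twist} gives $\mu(M)\leq\mu(S)-n\leq0$. So $[a]=0$ in $HH_0(A,M)$, by Lemma \ref{lem:trace}.

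On the other hand, $\tr(a)\in H^0(X,\cO(Z))$ is nonzero. Choose $\xi\in H^n(X,K_X(-Z))$ with $\int\xi\cdot\tr(a)\neq0$. Viewed as a morphism $\cO(Z)\to K_X[n]$, it induces a morphism of bimodules $M\to S=A^*$. Consider the composition
$$HH_0(A,M)\to HH_0(A,A^*)\to k,$$
where the second map is evaluation at $1\in A$. It sends $[a]$ to the Serre trace of $\xi a$, which is $\int\xi\cdot\tr(a)\neq0$. This is a contradiction.

\step{Conclusion}

So $\sigma$ is an isomorphism for every indecomposable $E$. By (\ref{eq:AR}), every nonzero morphism between indecomposable objects is then an isomorphism. Properness excludes $E\cong E[i]$ for $i\neq0$. Thus $\RHom(E,E)$ is a division algebra in degree zero, and indecomposable objects which are not shifts of each other are orthogonal. There are finitely many up to shift, since $G_\eta$ generates.
\end{proof}

\section{From the generic fiber to all of $X$}\label{sec:azumaya}

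\begin{lemma}\label{lem:azumaya}
Let $X$ and $\cC$ be as in Section \ref{sec:generic}. Suppose that $S\cong K_X[n]\otimes-$ as $k$-linear functors. Suppose also that $X$ has a basis of affine open sets $U$ for which $\cO(U)\to HH^0(\cC_U)$ is an isomorphism and $HH^j(\cC_U)=0$ for $j>n$. Then there is an $X$-linear equivalence $\cC\simeq D^bCoh(X,\alpha)$ for some $\alpha\in\Br(X)$.
\end{lemma}

\begin{proof}
Claim \ref{claim:twist} gives $\mu(S)\leq n$, so Lemma \ref{lem:generic} applies. By (\ref{eq:serre}) we may fix an isomorphism $\iota:\id\to S_X$ of $k$-linear functors. Let $U$ be a nonempty member of the basis on which $K_X$ is trivial. In this proof we write
$$O=\cO(U),\qquad A=\cA(U),\qquad A^e_O=A\otimes_OA^\op,\qquad N=HH(A/O)=A\otimes_{A^e_O}A.$$

\step{Step 1 of 4: $\iota$ is $O$-linear}

Equations (\ref{eq:duality}) and (\ref{eq:local}) give $HH_i(A/k)\cong HH^{n-i}(\cC_U)$, which vanishes for $i<0$. We have
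$$N=HH(A/k)\otimes_{HH(O/k)}O,$$
and $HH(O/k)$ lies in nonnegative homological degrees with $H_0=O$. Hence $H_i(N)=0$ for $i<0$, and $H_0(N)=HH_0(A/k)$. By adjunction,
$$\RHom_{A^e_O}(A,A^\vee)=\RHom_O(N,O),\qquad\RHom_{A^e}(A,A^\vee)=\RHom_O(HH(A/k),O).$$
In degree zero both have cohomology $\Hom_O(H_0N,O)$. So $\iota$ lifts uniquely to an isomorphism $A\to A^\vee$ of $A^e_O$-modules, and it corresponds to a functional
$$\lambda:H_0N\to O.$$
The same argument applies at $\eta$. It also follows that
$$HH^0(A/O)\cong\Hom_O(H_0N,O)\cong HH^0(A/k)=O.$$
In particular $H_0N$ has rank one.

\step{Step 2 of 4: $\lambda$ is surjective}

By Step 1 the generic fiber $A_\eta$ is nonzero. The support of a perfect complex is closed, so the fiber $A_x$ is nonzero at every closed point $x\in U$. The isomorphism $\iota_x:A_x\to A_x^*$ is therefore a nonzero morphism of bimodules. Since $N$ has no negative homology, the corresponding element of
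$$\Hom(N\otimes k(x),k)=\Hom(H_0N/\mathfrak m_xH_0N,k)$$
is the reduction of $\lambda$. Thus $\lambda$ is nonzero modulo every maximal ideal, so it is surjective.

\step{Step 3 of 4: $A$ is smooth over $O$}

This step is an analogue of Higman's criterion for separability and of the generation criterion of \cite{Ab}. The map $\iota\otimes\iota$ identifies $A^e_O$ with its $O$-dual, as a bimodule over itself. Hence $\RHom_{A^e_O}(A,A^e_O)\cong A^\vee\cong A$, and evaluation becomes a map
$$h:N\cong\RHom_{A^e_O}(A,A^e_O)\otimes_{A^e_O}A\longrightarrow\RHom_{A^e_O}(A,A).$$
In degree zero it gives a second functional $h:H_0N\to O$.

By Lemma \ref{lem:generic}, $A_\eta$ is Morita equivalent to a semisimple algebra over a field of characteristic zero. It is therefore smooth over $k(X)$, and $h_\eta$ is an isomorphism. Now $h_\eta$ and $\lambda_\eta$ are two nonzero functionals on a line, so
$$h=\delta\cdot\lambda\quad\text{for some }\delta\in k(X)^\times.$$
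The function $\delta$ is determined by $\iota$ at the generic point, so it does not depend on $U$. It is regular on $U$, because $\lambda$ is surjective and $h$ takes values in $O$. The sets $U$ cover the projective variety $X$, so $\delta$ is a nonzero constant.

Hence $\id_A$ lies in the image of $h$. The source of $h$ is the filtered colimit of the complexes $\RHom_{A^e_O}(A,A')$, over perfect modules $A'$ mapping to $A$. So $\id_A$ factors through a perfect module, and $A$ is perfect over $A^e_O$.

\step{Step 4 of 4: $\cA$ is an Azumaya algebra}

Now $N$ is a perfect complex, and $h$ gives an isomorphism $N\cong N^\vee$. As $N$ has no negative homology, it is a vector bundle in degree zero. It has rank one by Step 1.

Each closed fiber $A_x$ is smooth and proper, and its Serre functor is the identity. By Lemma \ref{lem:generic} over a point, $\Perf(A_x)$ is a product of copies of $\Perf(k)$. There is just one copy, since $HH_0(A_x)=N\otimes k(x)$ is a line. So $A_x$ is the endomorphism algebra of a nonzero perfect complex of vector spaces.

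It follows that the map of perfect complexes $\cA\otimes_{\cO_X}\cA^\op\to\sHom_{\cO_X}(\cA,\cA)$ is an isomorphism on closed fibers, and hence is an isomorphism. Since $\cA$ has full support, it is a derived Azumaya algebra in the sense of To\"en \cite{To2}. By that paper, such algebras are classified up to Morita equivalence by
$$H^1_{\text{\'et}}(X,\Z)\times H^2_{\text{\'et}}(X,\mathbb G_m),$$
and the class $(0,\alpha)$ corresponds to $\alpha$-twisted sheaves. For $X$ smooth and projective, the first group is zero and the second is $\Br(X)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Smooth canonical models}

\begin{proof}[Proof of Theorem \ref{thm:main}]\mbox{}
\step{(2) implies (3)}

Lemma \ref{lem:action} gives an $X$-linear structure with $L\otimes-\cong\Lambda$. Then $S\cong\Lambda^q[n]\cong K_X[n]\otimes-$. The sets $U=\{s\neq0\}$ form a basis of affine open sets. By (\ref{eq:colim}), (a) and (b), they satisfy the hypotheses of Lemma \ref{lem:azumaya}. The resulting equivalence is $X$-linear, so it intertwines $L\otimes-$ and $\Lambda$.

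\step{(3) implies (2)}

For twisted sheaves we have $HH^*(\cC,\Lambda^m)=H^*(X,\mathcal H\otimes L^m)$, where $\mathcal H$ is the complex of local derived endomorphisms of the diagonal kernel. The class $\alpha$ is trivial \'etale locally. By the Hochschild-Kostant-Rosenberg theorem, the cohomology sheaves of $\mathcal H$ are therefore coherent and lie in degrees $0,\dots,n$, with $\cO_X$ in degree zero. This gives (a), and Serre vanishing gives (b). If all sections of positive powers of $L$ act nilpotently on an object, its support is empty. This gives (c).

\step{(1) implies (2)}

Conditions (a) and (b) hold for $D^bCoh(X)$, so they hold for $\cC$. The subcategory of $\End(\cC)$ split-generated by the $\Lambda^m$ is the category of perfect graded modules over $CH(\cC,\Lambda)$. So (1) identifies it with the corresponding category for $X$, compatibly with the additive subcategories $\cN$. The functor $\Phi$ of Lemma \ref{lem:action} is the unique continuous exact extension of the inclusion of $\cN$. Thus the identification matches the two objects $\Phi(\Kos)$. For $X$ this object is zero, so it is zero for $\cC$. Lemma \ref{lem:action}(ii) gives (c).

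\step{Removing the twist}

If $E$ is a twisted complex of rank $\rho$, then $\sHom(E,E)$ has rank $\rho^2$. By Riemann-Roch, $\chi(E,\Lambda^mE)/h^0(X,L^m)\to\rho^2$. If $\rho=\pm1$, then $\det E$ is an $\alpha^{\pm1}$-twisted line bundle, and so $\alpha$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genus2}]
The displayed ring is the canonical ring of $\Sigma_2$. The sections $x_0,x_1$ have no common zero, so by Lemma \ref{lem:action}(ii) the third condition is semiampleness. The Brauer group of a curve over $k$ vanishes by Tsen's theorem. Any equivalence commutes with Serre functors, so Theorem \ref{thm:main} gives both implications.
\end{proof}

\subsection{Arbitrary polarizations}
The Serre functor commutes with every autoequivalence, so $(S,\Lambda)$ defines an action of $\Z^2$ on $\cC$. Hence $\bigoplus_{l,m}\RHom(\id,S^l\Lambda^m)$ is a $\Z^2$-graded dg algebra.

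\begin{theorem}\label{thm:general}
Let $X$ be any smooth projective variety of positive dimension, and let $L$ be ample. Let $\cC$ be smooth and proper, with an autoequivalence $\Lambda$. If the $\Z^2$-graded dg algebras of $(\cC,\Lambda)$ and $(D^bCoh(X),L\otimes-)$ are quasi-isomorphic, then $\cC\simeq D^bCoh(X,\alpha)$ for some $\alpha\in\Br(X)$.
\end{theorem}

\begin{proof}
The proof that (1) implies (2) does not use the relation $K_X\cong L^q$. Applied to the part with $l=0$, it gives (a), (b), (c), and hence an $X$-linear structure. The quasi-isomorphism identifies the two categories split-generated by the functors $S^l\Lambda^m$. This identification matches the Serre functors. As before it matches the functors $\Phi$, and so also the objects $K_X[n]\otimes-$. These two objects are isomorphic for $X$, hence for $\cC$. Now apply Lemma \ref{lem:azumaya}.
\end{proof}

\subsection{Singular canonical models}

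\begin{proof}[Proof of Theorem \ref{thm:birational}]
The domain $R_0$ is finite-dimensional, so it equals $k$. Semiampleness gives $R_{>0}\neq0$. If also $R_{<0}\neq0$, then every nonzero homogeneous element would be a unit, and $R$ would have dimension one. So $R_{<0}=0$.

For a suitable $d>0$, the Veronese ring $\bigoplus_mR_{dm}$ is the section ring of a very ample line bundle $L$ on $X=\Proj R$. The functor $\Lambda^d$ is semiample. Lemma \ref{lem:action} makes $\cC$ linear over $X$, with $S^d\cong L[nd]\otimes-$.

Choose a finite surjection $X\to\mathbb P^\kappa$ along which $\cO(1)$ pulls back to $L$. Then $\cC$ is linear over $\mathbb P^\kappa$, with the same generic fiber $\cC_\eta$. By (\ref{eq:local}) and (\ref{eq:colim}) we have $HH^0(\cC_\eta)=k(X)$, so $\cC_\eta\neq0$. Claim \ref{claim:twist} over $\mathbb P^\kappa$ gives $\mu(S)\leq n$.

Suppose that $\kappa\geq n$. Lemma \ref{lem:generic} over $\mathbb P^\kappa$ shows that $\cC_\eta$ is a product of categories $\Perf(D_i)$, and that $S_\eta$ fixes every object. By (\ref{eq:serre}) we also have $S_\eta^d\cong[d(n-\kappa)]$. Properness forces $\kappa=n$. Finally, $HH^0(\cC_\eta)$ is the product of the centers of the $D_i$. So there is one factor, and its center is $k(X)$.
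\end{proof}

\section{Notation}

{\bf Sections 1 and 2: closed strings and the action}
\begin{itemize}
\item $S$ is the Serre functor of $\cC$, and $\Lambda$ is the autoequivalence corresponding to $L$
\item $CH(\cC,\Lambda)$ is the closed-string algebra, and $R(\cC,\Lambda)$ is its degree zero cohomology
\item $G$ is a split-generator, and $\cA=\sHom(G,G)$
\item $\cC_U$ and $\cC_\eta$ are the restrictions to an open set and to the generic point
\end{itemize}

{\bf Section 3: traces}
\begin{itemize}
\item $\tp$ is the top homological degree, and $\mu(M)$ is its growth rate on powers of $M$
\item $W(N)$ is the cyclic $p$th tensor power, and $T(N)$ is its Tate construction
\end{itemize}

{\bf Sections 4 and 5: the fibers}
\begin{itemize}
\item $S_X$ is the relative Serre functor, and $\iota$ is its trivialization
\item $\lambda$ and $h$ are the two functionals on $HH_0(A/O)$, and $\delta$ is their ratio
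\end{itemize}

\end{document}
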